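\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Two Restrictions of a Global Basis and Rhoades's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Rush's theorem that the global basis of an irreducible $U_q(\mathfrak{sl}_k)$-representation with rectangular highest weight is the disjoint union of the global bases of its irreducible $U_q(\mathfrak{sl}_{k-1})$-summands. The highest weight vectors of the summands are detected from their weights alone.

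The proof applies equally to the two copies of $U_q(\mathfrak{sl}_{k-1})$ obtained by deleting an end of the Dynkin diagram. At $q=1$ the long cycle conjugates one copy to the other, and Rhoades's theorem that it acts on the dual canonical basis by promotion follows. Neither evacuation nor the Berenstein--Zelevinsky theorem on the long element is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\Lambda=(m^a)$ be a rectangle, and let $SSYT(\Lambda,k)$ be the set of semistandard tableaux of shape $\Lambda$ with entries at most $k$. Rhoades \cite{Rhoades} showed that \textit{jeu-de-taquin} promotion $J$ on this set exhibits the \textit{cyclic sieving phenomenon} of Reiner, Stanton, and White \cite{RSW}. He did so by computing the action of the long cycle $c_k\in\mathfrak{S}_k$ on the dual canonical basis $\{\mathsf{F}_T\}$ of the irreducible $GL_k(\mathbb{C})$-representation with highest weight $\Lambda$: if $T$ has $j$ entries equal to $k$, then
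\begin{equation}\label{eq:rhoades}
c_k\cdot \mathsf{F}_T=(-1)^{(a-1)j}\,\mathsf{F}_{J(T)}.
\end{equation}

Rhoades's argument rests on Kazhdan--Lusztig theory, and Lam \cite{Lam} deduced from it the corresponding statement for the canonical basis. Cyclic sieving has since been proved by other means, for standard tableaux by Purbhoo \cite{Purbhoo}, Fontaine--Kamnitzer \cite{FK}, and Westbury \cite{Westbury}, and for semistandard tableaux by Shen--Weng \cite{SW}. Gossow and Yacobi \cite{GY} extended the standard case to arbitrary shapes, up to lower-order terms, by categorical methods. Li \cite{Li} treats the cyclic symmetry of the dual canonical basis of the quantum Grassmannian through Lusztig's rotation of tensor coinvariants.

\subsection{Restriction and the long element}

The simplest earlier proof of \eqref{eq:rhoades} known to us is that of Rush \cite{Rush} (cf. also the account in \cite{Rush2}). It has two parts.
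\begin{itemize}
\item The global bases of the $U_q(\fsl_k)$-representation $V^\Lambda$ are shown to be compatible with restriction to $U_q(\fsl_{k-1})$. Rush finds the highest weight vectors of the summands by proving a list of vanishing statements in the crystal and lifting them to $V^\Lambda$. He then applies the Pieri rule and Nakayama's lemma.
\item The long cycle is factored as the product of the long elements of $\mathfrak{S}_k$ and $\mathfrak{S}_{k-1}$. Each factor is handled by the theorem of Berenstein and Zelevinsky \cite{BZ} that the long element acts on the dual canonical basis by evacuation, up to sign.
\end{itemize}

\subsection{Two restrictions}

We obtain both parts from one statement, Proposition~\ref{key}. A letter occurs at most $m$ times in a tableau of shape $\Lambda$, so all weights of $V^\Lambda$ lie in the cube $[0,m]^k$. The vectors that ought to generate the summands are global basis elements whose weights would be pushed out of the cube by any of the relevant raising operators. They are therefore highest weight vectors, and no computation is needed to see it.

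This argument does not distinguish the copy of $\fsl_{k-1}$ on the coordinates $1,\ldots,k-1$ from the copy on the coordinates $2,\ldots,k$. Applied to the first, it gives Rush's restriction theorem (Theorems~\ref{lower} and \ref{upper}). Applied to both, it reduces \eqref{eq:rhoades} to a statement about $m+1$ explicit vectors, each a multiple of a monomial in two wedge products (Theorem~\ref{main}).

Apart from basic representation theory, we quote three facts: the existence and uniqueness of global bases, the tableau model of the crystal, and the commutation of \textit{jeu de taquin} with crystal operators. All three hold for every shape, and none concerns the action of a permutation on a representation. The first two are needed to state \eqref{eq:rhoades}, and the third replaces the Berenstein--Zelevinsky theorem.

Two of our ideas have precedents. Recognizing global basis elements in the image of a homomorphism by integrality, bar-invariance, and reduction modulo $q$ is a standard technique (cf. Lusztig \cite{Lusztig}, Chapter 27), and it is also the last step in Rush's proof of the restriction theorem. Comparing the restrictions of a rectangular representation to different subdiagrams is familiar from the theory of Kirillov--Reshetikhin crystals (cf. Kang et al.\ \cite{KKMMNN}, Shimozono \cite{Shimozono}, and Bandlow--Schilling--Thi\'ery \cite{BST}). Here the comparison is made on the global basis itself.

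Sections 2 and 3 collect the facts about global bases and tableaux that we need. The restriction theorem is proved in section 4, and Rhoades's theorem in section 5.

\section{Background}

\subsection{Quantum groups}

Let $U_q(\fsl_k)$ be the quantum group over $\mathbb{Q}(q)$ with generators $e_i,f_i,q^{\pm h_i}$ for $1\le i\le k-1$, as in Hong--Kang \cite{HK}. Write $[n]_q:=(q^n-q^{-n})/(q-q^{-1})$, and use these quantum integers to form the Gaussian coefficients $\qbin{n}{r}$ and the divided powers $e_i^{(n)}$ and $f_i^{(n)}$. Set $A:=\mathbb{Q}[q,q^{-1}]$, and let $A_0\subset\mathbb{Q}(q)$ be the ring of functions regular at $q=0$. Let $U_A^-(\fsl_k)$ be the $A$-algebra generated by the $f_i^{(n)}$.

For a partition $\Lambda$ with at most $k$ rows, $V^\Lambda$ denotes the irreducible representation with highest weight $\sum_i(\Lambda_i-\Lambda_{i+1})\omega_i$, and $v_\Lambda$ is a fixed highest weight vector. We record the weights of $V^\Lambda$ as vectors $\mu\in\mathbb{Z}^k$ with coordinate sum $|\Lambda|$. Thus $q^{h_i}$ acts on the $\mu$-weight space by $q^{\mu_i-\mu_{i+1}}$, and $e_i$ raises $\mu_i$ by one and lowers $\mu_{i+1}$ by one.

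For $s\in\{0,1\}$, let $\iota_s\colon U_q(\fsl_{k-1})\to U_q(\fsl_k)$ be the homomorphism that adds $s$ to the index of each generator. The usual inclusion is $\iota_0$. Objects attached to $U_q(\fsl_{k-1})$ carry hats, and $U_q(\fsl_1)$ means $\mathbb{Q}(q)$.

\subsection{Crystal and global bases}

Kashiwara's operator $\tf_i$ is the linear map determined by $\tf_i f_i^{(n)}w=f_i^{(n+1)}w$ for all $n\geq 0$ and all weight vectors $w\in\ker e_i$. By its definition, it commutes with homomorphisms of representations. The \textit{crystal lattice} $L^\Lambda$ is the $A_0$-span of the vectors $\tf_{i_r}\cdots\tf_{i_1}v_\Lambda$, and the \textit{crystal} $B^\Lambda$ is the set of nonzero classes of these vectors in $L^\Lambda/qL^\Lambda$.

Set $V^\Lambda_A:=U_A^-(\fsl_k)v_\Lambda$; this $A$-form is also stable under the $e_i^{(n)}$. The \textit{bar involution} $\psi$ of $V^\Lambda$ is semilinear with respect to $q\mapsto q^{-1}$, fixes $v_\Lambda$, and commutes with every $f_i$.

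\begin{thm}[Kashiwara \cite{Kashiwara}; cf. Hong--Kang \cite{HK}, Chapters 5 and 6]\label{global}
For each $b\in B^\Lambda$, there is exactly one vector $G_b\in V^\Lambda$ such that
\begin{enumerate}
\item $G_b\in L^\Lambda$, and its class modulo $qL^\Lambda$ is $b$;
\item $G_b\in V^\Lambda_A$;
\item $\psi(G_b)=G_b$.
\end{enumerate}
The $G_b$ are weight vectors. They form a basis of $V^\Lambda$ over $\mathbb{Q}(q)$, of $L^\Lambda$ over $A_0$, and of $V^\Lambda_A$ over $A$.
\end{thm}

The set $G^\Lambda:=\{G_b\}$ is the \textit{lower global basis}. Up to a scalar, there is a unique symmetric bilinear form on $V^\Lambda$ for which $e_i$ and $f_i$ are adjoint and distinct weight spaces are orthogonal. Normalized by $(v_\Lambda,v_\Lambda)=1$, it is the \textit{Shapovalov form}. It is nondegenerate, and the basis $\{F_b\}$ dual to $\{G_b\}$ is the \textit{upper global basis}. These two bases are Lusztig's canonical and dual canonical bases (cf. Grojnowski--Lusztig \cite{GL}).

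\subsection{Classical limit}

Setting $q=1$ in $V_A^\Lambda$ and extending scalars to $\mathbb{C}$ gives an irreducible $\fsl_k$-representation $\mathsf{V}^\Lambda$, which we regard as the $GL_k(\mathbb{C})$-representation with highest weight $\Lambda$. The operator $f_i$ becomes the matrix that sends the standard basis vector $x_i\in\mathbb{C}^k$ to $x_{i+1}$ and kills the others.

The Shapovalov form specializes to a nondegenerate form on $\mathsf{V}^\Lambda$ for which each $g\in GL_k(\mathbb{C})$ is adjoint to its transpose. In particular, permutation matrices are isometries. The global bases specialize to dual bases $\{\mathsf{G}_b\}$ and $\{\mathsf{F}_b\}$ of $\mathsf{V}^\Lambda$.

\section{Crystal structure on tableaux}

\subsection{Review}

Read the rows of a tableau from left to right, beginning with the bottom row. Treat each $i+1$ as an opening bracket and each $i$ as a closing bracket. The operator $\tf_i$ changes the last unmatched $i$ to $i+1$, and gives $0$ if there is none. Let $Y_\Lambda$ be the tableau of shape $\Lambda$ whose $i^{\text{th}}$ row is filled with $i$ for all $i$.

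\begin{thm}[Kashiwara--Nakashima \cite{KN}]
There is a bijection $B^\Lambda\to SSYT(\Lambda,k)$ that sends the class of $v_\Lambda$ to $Y_\Lambda$, takes weight to content, and commutes with every $\tf_i$.
\end{thm}

From now on we identify the two sets. The \textit{promotion} $J(T)$ is obtained by erasing the entries $k$ of $T$, sliding the other entries outward by \textit{jeu de taquin}, adding $1$ to each of them, and writing $1$ in the vacated boxes. The map $J$ permutes $SSYT(\Lambda,k)$ and changes content $(\mu_1,\ldots,\mu_k)$ to $(\mu_k,\mu_1,\ldots,\mu_{k-1})$. Because slides commute with crystal operators, we have, for any shape,
\begin{equation}\label{eq:shift}
J\tf_i=\tf_{i+1}J\qquad(1\le i\le k-2)
\end{equation}
(cf. Shimozono \cite{Shimozono} and Bandlow--Schilling--Thi\'ery \cite{BST}, Proposition 3.2).

\subsection{Rectangular tableaux}

For the rest of the article, $\Lambda=(m^a)$ with $m\ge1$ and $1\le a\le k-1$.\footnote{When $a=k$, there is one tableau, $\mathsf{V}^\Lambda=\det^m$, and \eqref{eq:rhoades} and Corollary~\ref{csp} are immediate.} For $0\le j\le m$, set $\Lambda^j:=(m^{a-1},m-j)$. Given $b\in SSYT(\Lambda^j,k-1)$, let $b^+$ be the result of appending $j$ entries $k$ to row $a$. Set $T_j:=(Y_{\Lambda^j})^+$.

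\begin{lem}\label{tab}
For $0\le j\le m$ and $s\in\{0,1\}$, we have the following.
\begin{enumerate}
\item The map $b\mapsto b^+$ is a bijection from $SSYT(\Lambda^j,k-1)$ onto the set of tableaux in $SSYT(\Lambda,k)$ with exactly $j$ entries $k$.
\item If $b=\tf_{i_r}\cdots\tf_{i_1}Y_{\Lambda^j}$ in $SSYT(\Lambda^j,k-1)$, then
\[J^s(b^+)=\tf_{i_r+s}\cdots\tf_{i_1+s}\,J^s(T_j).\]
\item $T_j=\tf_{k-1}^{\,j}\cdots\tf_{a+1}^{\,j}\tf_a^{\,j}Y_\Lambda$ and $J(T_j)=\tf_1^{\,m-j}\cdots\tf_{a-1}^{\,m-j}\tf_a^{\,m-j}Y_\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An entry $k$ ends its column, so all such entries lie at the right end of row $a$.

(2) The operators $\tf_1,\ldots,\tf_{k-2}$ ignore the letter $k$. This settles $s=0$, and \eqref{eq:shift} then settles $s=1$.

(3) The first product raises the last $j$ entries of row $a$ from $a$ to $k$, one step at a time. The second adds $1$ to the last $m-j$ entries of rows $a,a-1,\ldots,1$ in turn; in each row $i<a$, the first $j$ entries are matched with those beneath them. The result has $j$ columns $\{1,\ldots,a\}$ followed by $m-j$ columns $\{2,\ldots,a+1\}$. It has the same content as $J(T_j)$, namely $(j,m^{a-1},m-j,0,\ldots,0)$. Only one tableau has this content, since each of $2,\ldots,a$ must occur in every column.
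\end{proof}

\section{Restriction of Global Bases}

\subsection{The two embeddings}

Let $u_j$ be the chosen highest weight vector of the $U_q(\fsl_{k-1})$-representation $\widehat{V}^{\Lambda^j}$.

\begin{prop}\label{key}
Let $0\le j\le m$ and $s\in\{0,1\}$, and let $U_q(\fsl_{k-1})$ act on $V^\Lambda$ through $\iota_s$. There is a homomorphism $\phi_{j,s}\colon\widehat{V}^{\Lambda^j}\to V^\Lambda$ such that
\[\phi_{j,s}(\widehat{G}_b)=G_{J^s(b^+)}\qquad\text{for all } b\in SSYT(\Lambda^j,k-1).\]
\end{prop}

\begin{proof}
Set $w:=G_{J^s(T_j)}$. Coordinates $s+1,\ldots,s+k-1$ of its weight are
\[(\underbrace{m,\ldots,m}_{a-1},\,m-j,\,0,\ldots,0).\]
Let $1\le i\le k-2$. Applying $e_{i+s}$ would produce a coordinate $m+1$ if $i<a$, and a coordinate $-1$ if $i\ge a$. No tableau with $m$ columns has such a content, so $e_{i+s}w=0$. Thus $w$ generates a finite-dimensional highest weight module with highest weight $\Lambda^j$, which is necessarily irreducible. Let $\phi\colon\widehat{V}^{\Lambda^j}\to V^\Lambda$ be the homomorphism with $\phi(u_j)=w$. We check that $\phi(\widehat{G}_b)$ satisfies the three conditions of Theorem~\ref{global} for the tableau $J^s(b^+)$.

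(1) For every sequence $i_1,\ldots,i_r$,
\[\phi(\tf_{i_r}\cdots\tf_{i_1}u_j)=\tf_{i_r+s}\cdots\tf_{i_1+s}w\in L^\Lambda,\]
so $\phi(\widehat{L}^{\Lambda^j})\subset L^\Lambda$. Choose the sequence so that $\tf_{i_r}\cdots\tf_{i_1}u_j\equiv\widehat{G}_b$ modulo $q\widehat{L}^{\Lambda^j}$. Then the class of $\phi(\widehat{G}_b)$ is $\tf_{i_r+s}\cdots\tf_{i_1+s}J^s(T_j)$, which is $J^s(b^+)$ by Lemma~\ref{tab}(2).

(2) Write $\widehat{G}_b=pu_j$ with $p\in U_A^-(\fsl_{k-1})$. Then $\phi(\widehat{G}_b)=\iota_s(p)w\in V^\Lambda_A$.

(3) The semilinear maps $\psi\phi$ and $\phi\psi$ both send $u_j$ to $w$, and both intertwine $f_i$ with $f_{i+s}$. Hence they are equal, and $\psi$ fixes $\phi(\widehat{G}_b)$.
\end{proof}

The generating vectors are easily written down. Set
\[v_j:=f_{k-1}^{(j)}\cdots f_{a+1}^{(j)}f_a^{(j)}v_\Lambda\quad\text{and}\quad v'_j:=f_1^{(m-j)}\cdots f_{a-1}^{(m-j)}f_a^{(m-j)}v_\Lambda.\]

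\begin{lem}\label{gen}
We have $\phi_{j,0}(u_j)=G_{T_j}=v_j$ and $\phi_{j,1}(u_j)=G_{J(T_j)}=v'_j$.
\end{lem}

\begin{proof}
Both $v_j$ and $v_j'$ lie in $V^\Lambda_A$ and are fixed by $\psi$. No index is repeated in either product, and $e_i$ commutes with $f_{i'}$ for $i'\ne i$. So each factor $f_i^{(n)}$ is applied to a vector in $\ker e_i$, and may be replaced by $\tf_i^{\,n}$. Lemma~\ref{tab}(3) now gives the remaining condition of Theorem~\ref{global}.
\end{proof}

\subsection{The lower global basis}

Write $\phi_j:=\phi_{j,0}$. By Lemma~\ref{gen}, this is the map so denoted in \cite{Rush}.

\begin{thm}[Rush \cite{Rush}, Theorems 4.6 and 4.11]\label{lower}
The homomorphism $\phi_j$ is an isomorphism onto $U_q(\fsl_{k-1})v_j$. It sends $\widehat{G}_b$ to $G_{b^+}$ and induces $b\mapsto b^+$ on crystals. Moreover,
\begin{align*}
V^\Lambda&=\bigoplus_{j=0}^m\phi_j(\widehat{V}^{\Lambda^j}), & L^\Lambda&=\bigoplus_{j=0}^m\phi_j(\widehat{L}^{\Lambda^j}),\\
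B^\Lambda&=\bigsqcup_{j=0}^m\phi_j(\widehat{B}^{\Lambda^j}), & G^\Lambda&=\bigsqcup_{j=0}^m\phi_j(\widehat{G}^{\Lambda^j}).
\end{align*}
\end{thm}

\begin{proof}
By Proposition~\ref{key} and Lemma~\ref{tab}(1), the maps $\phi_j$ carry the disjoint union of the bases $\widehat{G}^{\Lambda^j}$ bijectively onto $G^\Lambda$. Take spans over $\mathbb{Q}(q)$ and over $A_0$, and reduce modulo $q$.
\end{proof}

\subsection{The upper global basis}

\begin{thm}[Rush \cite{Rush}, Theorem 4.14 and Lemma 4.15]\label{upper}
For all $b\in SSYT(\Lambda^j,k-1)$,
\[\phi_j(\widehat{F}_b)=(v_j,v_j)\,F_{b^+}=\qbin{m}{j}F_{b^+}.\]
\end{thm}

\begin{proof}
Every weight in the image of $\phi_j$ has last coordinate $j$, so the summands in Theorem~\ref{lower} are orthogonal. By uniqueness, $\phi_j$ pulls the Shapovalov form back to $(v_j,v_j)$ times that of $\widehat{V}^{\Lambda^j}$. Hence $(\phi_j(\widehat{F}_b),G_T)=(v_j,v_j)\delta_{T,b^+}$ for all $T$, which is the first equality.

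If $e_iw=0$ and $q^{h_i}w=q^nw$, then $e_i^{(j)}f_i^{(j)}w=\qbin{n}{j}w$, so applying $f_i^{(j)}$ multiplies $(w,w)$ by $\qbin{n}{j}$. In the product defining $v_j$, we have $n=m$ for $i=a$ and $n=j$ for $i>a$. This gives the second equality.
\end{proof}

\section{Proof of Rhoades's Theorem}

The long cycle $c_k\in GL_k(\mathbb{C})$ sends $x_i$ to $x_{i+1}$ for $i<k$, and $x_k$ to $x_1$.

\begin{thm}[Rhoades \cite{Rhoades}, Proposition 5.5; cf. Rush \cite{Rush}, Theorem 5.5]\label{main}
If $T\in SSYT(\Lambda,k)$ has exactly $j$ entries $k$, then
\[c_k\cdot\mathsf{G}_T=(-1)^{(a-1)j}\,\mathsf{G}_{J(T)}\quad\text{and}\quad c_k\cdot\mathsf{F}_T=(-1)^{(a-1)j}\,\mathsf{F}_{J(T)}.\]
\end{thm}

\begin{proof}
We first compute $c_k\cdot v_j$ at $q=1$. In $\bigwedge^a\mathbb{C}^k$, set
\begin{align*}
X&:=x_1\wedge\cdots\wedge x_a,\\
Y&:=f_{k-1}\cdots f_aX=x_1\wedge\cdots\wedge x_{a-1}\wedge x_k,\\
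Z&:=f_1\cdots f_aX=x_2\wedge\cdots\wedge x_{a+1}.
\end{align*}
Realize $\mathsf{V}^\Lambda$ in $\operatorname{Sym}^m(\bigwedge^a\mathbb{C}^k)$ with $v_\Lambda=X^m$. Each $f_i$ acts as a derivation, squares to zero on $\bigwedge^a\mathbb{C}^k$, and kills $X$ unless $i=a$. Therefore
\[v_j=\binom{m}{j}X^{m-j}Y^j\quad\text{and}\quad v'_j=\binom{m}{j}Z^{m-j}X^j.\]
Since $c_kX=Z$ and $c_kY=(-1)^{a-1}X$, we obtain $c_k\cdot v_j=(-1)^{(a-1)j}v'_j$.

Now write $T=b^+$ and $\widehat{G}_b=pu_j$ with $p\in U_A^-(\fsl_{k-1})$. Proposition~\ref{key} and Lemma~\ref{gen} give
\[G_T=\iota_0(p)v_j\quad\text{and}\quad G_{J(T)}=\iota_1(p)v'_j.\]
At $q=1$, we have $c_kf_i=f_{i+1}c_k$ for $1\le i\le k-2$, so $c_k\,\iota_0(p)=\iota_1(p)\,c_k$. Hence
\[c_k\cdot\mathsf{G}_T=\iota_1(p)\,c_k\cdot v_j=(-1)^{(a-1)j}\iota_1(p)v'_j=(-1)^{(a-1)j}\,\mathsf{G}_{J(T)}.\]
Finally, an isometry that acts on a basis by a signed permutation acts on the dual basis by the same signed permutation.
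\end{proof}

\begin{exam}
Take $k=3$, $\Lambda=(2,2)$, and $j=1$. The basis of $\widehat{V}^{(2,1)}$ is $(u_1,f_1u_1)$. The two embeddings send it to
\begin{align*}
(v_1,f_1v_1)&=\Bigl(G_{\begin{smallmatrix}1&1\\2&3\end{smallmatrix}},\,G_{\begin{smallmatrix}1&2\\2&3\end{smallmatrix}}\Bigr)\quad\text{and}\quad
(v'_1,f_2v'_1)=\Bigl(G_{\begin{smallmatrix}1&2\\2&3\end{smallmatrix}},\,G_{\begin{smallmatrix}1&2\\3&3\end{smallmatrix}}\Bigr).
\end{align*}
At $q=1$, the long cycle takes the first pair to the negative of the second.
\end{exam}

For completeness, we include the usual character computation that yields cyclic sieving. Let $s_\Lambda$ be the Schur polynomial, and set $\zeta:=\exp(2\pi\sqrt{-1}/k)$.

\begin{cor}[Rhoades \cite{Rhoades}]\label{csp}
For every integer $d$, the number of tableaux in $SSYT(\Lambda,k)$ fixed by $J^d$ is the value at $t=\zeta^d$ of
\[t^{-m\binom{a}{2}}s_\Lambda(1,t,\ldots,t^{k-1}).\]
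If $k=ma$, the number of standard tableaux fixed by $J^d$ is the value at $t=\zeta^d$ of the polynomial
\[H(t):=\frac{(1-t)(1-t^2)\cdots(1-t^k)}{\prod_h(1-t^h)},\]
where $h$ runs over the hook lengths of $\Lambda$.
\end{cor}

\begin{proof}
Set $g:=c_k\operatorname{diag}(1,\ldots,1,(-1)^{a-1})$. By Theorem~\ref{main}, $g\cdot\mathsf{G}_T=\mathsf{G}_{J(T)}$, so the trace of $g^d$ on $\mathsf{V}^\Lambda$ counts the fixed points of $J^d$. The eigenvalues of $g$ on $\mathbb{C}^k$ are $\eta,\eta\zeta,\ldots,\eta\zeta^{k-1}$, where $\eta:=\exp(-(a-1)\pi\sqrt{-1}/k)$. The trace is thus $\eta^{dma}s_\Lambda(1,\zeta^d,\ldots,\zeta^{d(k-1)})$, and $\eta^{ma}=\zeta^{-m\binom{a}{2}}$.

Suppose $k=ma$. The $\mathsf{G}_T$ with $T$ standard span the $(1,\ldots,1)$-weight space, which is the irreducible $\mathfrak{S}_k$-representation of shape $\Lambda$. On it, $c_k$ acts as $(-1)^{a-1}J$. By Springer's theorem (\cite{Springer}, Proposition 4.5), the trace of $c_k^d$ is the value at $\zeta^d$ of the fake degree polynomial, which is $t^{m\binom{a}{2}}H(t)$ (cf. Stanley \cite{Stanley}, Corollary 7.21.5). The signs cancel because $\zeta^{m\binom{a}{2}}=(-1)^{a-1}$.
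\end{proof}

\end{document}
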